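# Tight multilayered folds with voids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stack of elastic layers folded under pressure must bend sharply or open voids. Dodwell, Hunt, Peletier and Budd asked which periodic arrangement has least energy, and suggested that the best period can exceed one layer. We study this question with exact layer geometry, assuming nothing about convexity, symmetry or the number of voids. For thin layers with limbs inclined at angle $\theta$, the least energy per layer is comparable to $\log\sec\theta$ at every angle, and is $\pi\log\sec\theta+O(1)$ in tight folds. The classical chevron has energy of order $\sqrt{\sec\theta}$ in tight folds. When $\sec\theta\ge8$, non-convex periodic packets beat every 1-periodic stack and every convex stack. We also find, up to a constant factor, the period needed to reach the optimal order.

## 1 Introduction

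### 1.1 Hinges and voids in layered materials

Rock strata and sheets of paper keep their thickness as they fold. Layers that stay in contact around a hinge therefore become more and more curved towards its inside, until no further layer fits [4]. The stack must then open a void. In a chevron fold all layers have the same shape, and a small void opens at every interface. In some compressed stacks of paper, however, a larger void appears only once in about 125 sheets [1].

Dodwell *et al.* [1], building on a single-layer theory [2], balanced bending against the work done by pressure and axial load. They derived the equations for 1-periodic stacks and asked which period $m$ minimizes the energy. A rough calculation with circular arcs suggested a finite $m>1$. Dodwell and Hunt [3] later treated symmetric convex packets with one void per period, and reported numerical minima at $m>1$. Rigorous scaling laws are known for a related model of paperboard delamination [5]. We know of no earlier lower bound for general stacks in the model of [1].

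### 1.2 Least energy over all periodic stacks

We consider layers of thickness $h$ and bending stiffness $B$, under overburden pressure $q$ and axial load $P$ per layer. The limbs have slopes $\pm k=\pm\tan\theta$, and $\sigma=\sec\theta$. Lengths are measured in units of $\ell=\sqrt{B/(qh+P)}$, and energies in units of $\sqrt{B(qh+P)}$. We write $E$ for the energy per layer and $\varepsilon$ for a bound on the bending strain $h|\kappa|/2$, where $\kappa$ is curvature. The letters $c,C$ denote positive absolute constants. Section 3 gives the precise model, for which we prove three results.

**(A) Lower bound.** For every $\sigma>1$, every periodic stack with strain at most $\varepsilon<1$ satisfies
$$E\ge(1-\varepsilon^2)\max\{c\log\sigma,\ \pi\log\sigma-C\}.$$

**(B) Periodic packets.** Let $\sigma\ge2$ and $\varepsilon,\eta>0$. For all sufficiently small $h$ there is a periodic stack with strain at most $\varepsilon$ and
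$$E\le\pi\log\sigma+\frac{\pi\sigma^2}{2(\sigma^2-1)}+\eta.$$
If $\sigma\ge8$ and $\eta,h$ are small, this is strictly below the energy of every 1-periodic stack, and of every convex stack of any period.

**(C) Dependence on the period.** Let $\sigma\ge8$, $\varepsilon\le\frac12$ and $\mu=mh$. Up to absolute constant factors, the infimum of $E$ over $m$-periodic stacks with strain at most $\varepsilon$ is
$$\begin{cases}\sqrt\sigma,&\mu\le\sigma^{-1/2},\\ \mu^{-1}\log\sigma,&\sigma^{-1/3}\le\mu\le1,\\ \log\sigma,&\mu\ge1.\end{cases}$$
The lower bounds hold for all $h$. The first upper bound requires $h\le\varepsilon\sigma^{-1/2}$, and the others require $h\le c\varepsilon\min(1,\mu)/\sigma$.

For $\sigma\le2$ the chevron itself has energy at most $C\log\sigma$, so (A) has the right order at all angles.

Loss of optimality of a simple wall at large angles is familiar from cross-tie walls in magnetic films [6], stripe patterns [7] and lamellar polymers [8]. Our packets borrow the circular fans and curved walls of the cross-tie. The lower bound is inspired by the entropy method for fold energies [9, 10], but uses a nonlocal quantity that remains controlled across a void. Its constant $\pi$ comes from the sharp Nash inequality of Carlen and Loss [11].

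Section 2 proves the main inequality for one layer. Section 3 assembles the layers and proves (A), and Section 4 proves (B) and (C).

## 2 Bending of a single layer

### 2.1 The chevron profile

A *profile* is a function $w(x)$ whose slope $v=w_x$ is Lipschitz and equals $\pm k$ for large $\pm x$. Write $\langle v\rangle=\sqrt{1+v^2}$, $\psi=\arctan v$, and $s$ for arc length. The bending energy and length over an interval $I$, and the total shortening, are
$$U(I)=\frac12\int_I\kappa^2ds=\frac12\int_I\frac{v_x^2}{\langle v\rangle^5}dx,\qquad L(I)=\int_I\langle v\rangle\,dx,\qquad \Delta=\int_{\mathbb R}(\sigma-\langle v\rangle)\,dx.$$
Let $U_1$ be the part of $U$ coming from $\{|v|\le1\}$. We omit $I$ when it is the whole line. By Cauchy–Schwarz,
$$\Big(\int_I|v_x|\langle v\rangle^{-5/2}dx\Big)^2\le2|I|\,U(I).\tag1$$
This has three consequences:

- If $|v|$ passes from 0 to 1 in $I$, then $U_1(I)\ge c/|I|$.
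- If $|v|$ passes from 1 to 2 in $I$, then $U(I)\ge c/|I|$.
- If $|v|\le1$ on $I$ and $v$ has a zero there, then $\max_Iv^2\le C|I|U_1(I)$.

Suppose that $|v|\le k$ on an interval $J$, with equality at both ends, and that $v$ has a zero in $J$. The usual Modica–Mortola argument [12] gives
$$U(J)+\int_J(\sigma-\langle v\rangle)dx=\int_J\Big(\frac{\kappa^2}2+\sigma\cos\psi-1\Big)ds\ge E_{\rm ch}:=\int_{-\theta}^{\theta}\sqrt{2(\sigma\cos\psi-1)}\,d\psi.\tag2$$
Equality holds for the *chevron profile*, which solves $\psi_s=\sqrt{2(\sigma\cos\psi-1)}$. Substitute $y=2\sin(\psi/2)$ and use $1+y^2/8\le d\psi/dy\le\sec(\theta/2)$. This gives
$$\frac{\pi(\sigma-1)}{\sqrt\sigma}\Big(1+\frac{\sigma-1}{16\sigma}\Big)\le E_{\rm ch}\le\pi(\sigma-1)\sqrt{\frac2{\sigma+1}}.\tag3$$

### 2.2 Length and bending of a monotone arc

Fix a large absolute constant $K\ge10$ and put $d=\pi/(2K)$. Until $K$ is chosen at the end of Section 2.3, the constants $c,C$ do not depend on it. For $0<u\le d$ define
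$$V(u)=\frac{\pi}{2u}-K,\qquad T(u)=\int_u^dV.$$
The function $T$ is strictly convex, and $0\le T(u)\le\frac\pi2\log(d/u)$.

Consider a nondecreasing arc of $w$ whose ends lie on one translate of the graph of $-T$. Let $X\le d$ be its width, $Z$ its rise, $L$ its length and $U$ its bending energy. Let $L_T$ be the length of the comparison graph between the same ends. We claim that
$$L-L_T\le U,\qquad\text{and}\qquad L-L_T\le\tfrac12U\ \text{ if }v\le1\text{ somewhere on the arc}.\tag4$$

The chord has length at least $\int\cos(\psi-\bar\psi)ds$, where $\bar\psi$ is the mean angle. Wirtinger's inequality therefore gives
$$L-L_T\le\tfrac12\int(\psi-\bar\psi)^2ds\le(L/\pi)^2U.$$
This proves the first claim for $L\le\pi$ and the second for $L\le2$. If $L>2$, then $v>2$ somewhere, because $X\le d$. If also $v\le1$ somewhere, then $U\ge c/X$, and so $L-L_T\le L-Z\le X\le Cd^2U$. This proves the second claim for small $d$.

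For $L>\pi$ we use the one-dimensional Nash inequality. If $g\ge0$ on an interval of length at least $\pi\lambda$, then
$$\int g^2\le\lambda^2\int g_s^2+\frac1{\pi\lambda}\Big(\int g\Big)^2.\tag5$$
To recall the proof in [11], rearrange $g$ to be decreasing and let $\bar g$ be its mean on $(0,\pi\lambda)$. Apply Wirtinger's inequality there, and use $g^2\le\bar gg$ on the remainder.

Take $g=2\sin(t/2)$, where $t=\pi/2-\psi$. Then $|g_s|\le|\kappa|$ and $y:=L-Z=\frac12\int g^2\le X$. Since $X=\int g\cos(t/2)\,ds$,
$$\int g\le X+\tfrac14\int g^3\le X+y/\sqrt2,\qquad\text{so}\qquad\Big(\int g\Big)^2\le X^2+2Xy.$$
Inequality (5) with $\lambda^2=1-X$ now gives
$$y\le U+\frac{X^2}{2\pi(1-X)^{3/2}}\le U+\frac{X^2}{2\pi}(1+4X).$$
On the comparison graph, $\langle V\rangle-V\ge1/(2V+1)$, and the right side increases with $u$. Hence
$$L_T-Z\ge\int_0^X\frac{u\,du}{\pi-(2K-1)u}\ge\frac{X^2}{2\pi}\Big(1+\frac{2(2K-1)}{3\pi}X\Big)\ge\frac{X^2}{2\pi}(1+4X).$$
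Subtracting completes the proof of (4).

### 2.3 An envelope of the layer

For a profile $w$ define
$$Y^\pm(x)=\min_{0<u\le d}\big[w(x\pm u)+T(u)\big],\qquad Y=\max(Y^+,Y^-).$$
Choose $R$ so that $w$ is straight for $|x|\ge R-1$. Our main single-layer inequality is
$$\int_{[-R,R]\cap\{Y>w\}}\big(\langle Y_x\rangle-\langle v\rangle\big)dx\ge\Gamma-U,\qquad\Gamma:=\pi\int_0^k\frac{v\,dv}{(K+v)\langle v\rangle}.\tag6$$

The integrand is nonnegative where $v=0$. It therefore suffices to sum over the components of $\{v\ne0\}$. By reflection we need only consider a component $(x_1,x_2)$ on which $v>0$. We call it *long* if $x_2-x_1>2d$.

**The middle of a long component.** Put $a=x_1+d$ and $a'=x_2-d$, or $a'=R$ if $x_2=\infty$. On $[a,a']$ we have $Y=Y^+>w$. If $u$ is a minimizer at $x$, call $x+u$ a *contact point* of $x$. The first-order condition gives $v(x+u)=V(u)$; this also holds at $u=d$, since $v\ge0$ there. Moreover $Y_x=V(u)$ for almost every $x$.

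Strict convexity of $T$ implies that contact points are ordered as $x$ increases, since otherwise exchanging two of them would lower the sum of the minima. For each $x$, fill in the interval between its extreme contact points, and call that interval a *block* if it is nondegenerate. The contact relation is closed, so the pairs $(x,x+u)$ now form a connected monotone curve. The blocks have disjoint interiors, and (4) applies to each.

Integrate $\langle V(u)\rangle$ along this curve, using $dx=d(x+u)-du$. The $dx$ integral is the length of $Y$. The $d(x+u)$ integral is the length of $w$ between the first and last contact points, with $L$ replaced by $L_T$ on each block. The $du$ integral is exact. Thus
$$\int_a^{a'}\big(\langle Y_x\rangle-\langle v\rangle\big)dx=f(a')-f(a)-\sum_{\rm blocks}(L-L_T),\tag7$$
where
$$f(x)=\int_x^{x+u}(\langle v\rangle-1)+\int_u^d(\langle V\rangle-1).$$
Here $u$ is the smallest minimizer at $a$ and the largest at $a'$. Since $Y-w=\int_x^{x+u}v+\int_u^dV$, and $V\le v(x+u)$ on $[u,d]$,
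$$0\le f\le Y-w\le f+d,\qquad f(x)\le\tfrac d2\max_{[x,x+d]}v^2.\tag8$$
On the straight limb, integration by parts gives $f(R)=\Gamma/2$.

**The ends.** For $I=[x',x'']\subset[x_1,x_2]$, let $N(I)=\int_{I\cap\{Y>w\}}(\langle v\rangle-\langle Y_x\rangle)dx$. From $\langle Y_x\rangle\ge1$ we get the first bound below. From $\langle Y_x\rangle\ge Y_x$ and $\langle v\rangle\le1+v$ we get the second:
$$N(I)\le\tfrac12|I|\max_Iv^2,\qquad N(I)\le|I|+(Y-w)_+(x')-(Y-w)_+(x'').\tag9$$

At a finite upper end of a long component, the loss in (6) is $N([a',x_2])-f(a')$. If $v\le1$ on $[a',x_2]$, the first bound in (9) shows that this is at most $Cd^2U_1([a',x_2])$. Otherwise (8) and the second bound show that it is at most $2d$, which is again at most $Cd^2U_1([a',x_2])$.

At the lower end, the loss is $N([x_1,a])+f(a)$ for a long component, and $N([x_1,x_2])$ for any other. Let $I$ be the part of the component within $2d$ of $x_1$. If $v<1$ on $I$, the loss is at most $d\max_Iv^2\le Cd^2U_1(I)$. Otherwise (8) and (9) bound it by $2d+(Y-w)_+(x_1)$.

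In this last case, let $J$ be the component of $\{|v|<1\}$ containing $x_1$. Let $l\le2d$ be the distance from $x_1$ to the nearer end of $J$. Testing both $Y^\pm$ with $u=\min(l,d)$ gives
$$2d+(Y-w)_+(x_1)\le3d+\frac{\pi d}{2l}\le\frac{Cd}{l}\le Cd\,U_1(J).$$
The point $x_1$ is the last zero of $v$ in $J$. Each $J$ is therefore used at most twice, once for each sign of $v$.

**Summation.** The two unbounded components contribute $\Gamma$, and all end losses total at most $CdU_1$. Choose $K$ so that $Cd\le\frac12$. By (4), a block uses at most its own bending energy, and at most half of it if the block meets $\{|v|\le1\}$. The remaining half of $U_1$ pays for the ends. This proves (6).

## 3 Multilayered bending

### 3.1 Multilayer formulation

A stack consists of profiles $w^i$, $i\in\mathbb Z$, which are the centrelines of the layers. The limbs are in contact: $w^i=k|x|+ih\sigma+\text{const}$ for $|x|\ge R-2-h$, with $R$ arbitrary. The stack is *$m$-periodic* if $w^{i+m}=w^i+mh\sigma$. This includes the packets with one void per period considered in [1, 3].

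We assume $h|\kappa|/2\le\varepsilon<1$. The *fibre* $w^i_t$, $|t|\le h/2$, is the curve parallel to $w^i$ at signed distance $t$. It is again a profile, with length element $(1-t\kappa)ds$, and
$$\partial_tw^i_t=\langle\partial_xw^i_t\rangle.$$
Non-interpenetration means $w^i_{h/2}\le w^{i+1}_{-h/2}$. It holds whenever consecutive centrelines are ordered and at least $h$ apart. We keep these exact faces, as [3] does, in place of the first-order approximation used in [1].

### 3.2 Total potential energy

Over $[-R,R]$, the length of a fibre exceeds that of its centreline by $2t(k-\theta)$, which is odd in $t$. A layer therefore covers area $hL([-R,R])$, and the void area per period is
$$A=h\sum_{i=1}^m\Delta_i\ge0.$$
The energy of [1] consists of bending $B\sum U_i$, pressure work $qA$ and, up to a constant, load potential $P\sum\Delta_i$. Pressure and load thus enter only through $qh+P$, which we assume positive. In the units of Section 1.2, the energy per layer is
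$$E=\frac1m\sum_{i=1}^m(U_i+\Delta_i).\tag{10}$$

We write $\int dt$ for integration over all fibres in one period, a set of total thickness $\mu=mh$. A fibre has bending density $\kappa^2ds/(2(1-t\kappa))$. Pairing $t$ with $-t$ gives
$$\int U(w_t)\,dt\le\frac h{1-\varepsilon^2}\sum_{i=1}^mU_i.\tag{11}$$

### 3.3 A lower bound for all stacks

Define
$$G(w)=\int_{-R}^R(Y-w)_+\,dx.$$
It is unchanged by vertical translation. Raising $w$ raises $Y$, so
$$G(\tilde w)\ge G(w)-\int(\tilde w-w)\,dx\qquad\text{whenever }\tilde w\ge w.$$
Across a void, $G$ therefore falls by at most the area of that void.

Within a layer, each $Y^\pm$ is Lipschitz in $(t,x)$. Where it is differentiable, its derivatives agree with those of the translate of $w_t$ attaining the minimum. Hence $\partial_tY=\langle Y_x\rangle$ almost everywhere, and $dG/dt$ equals the left side of (6).

After one period $G$ returns to its initial value, so
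$$0\ge\mu\Gamma-\int U(w_t)\,dt-A.$$
With (10) and (11), this gives $E\ge(1-\varepsilon^2)\Gamma$.

Finally, $\log\sigma=\int_0^kv\langle v\rangle^{-2}dv$. Comparing integrands gives
$$\Gamma\ge\frac{\pi\log\sigma}{\sqrt{1+K^2}},\qquad\Gamma\ge\pi\log\sigma-\pi\int_0^\infty\frac{Kv\,dv}{(1+v^2)(K+v)}.$$
The last integral is finite, which proves (A).

## 4 Periodic solutions

### 4.1 1-periodic and convex solutions

Translates of the chevron profile by $h\sigma$ are $h$ apart, because its slope is at most $k$. They form a 1-periodic stack with energy $E_{\rm ch}$ and strain $h\sqrt{(\sigma-1)/2}$.

By (2), every stack with $|v|\le k$ has $E\ge E_{\rm ch}$. This covers all convex stacks, of any period. In the exact energy (10) we therefore do not recover the convex minima at $m>1$ reported in [3]. We have not identified the cause of this difference.

A general 1-periodic stack may have slopes above $k$, but gains little from them. Suppose $U\le E_{\rm ch}$, since otherwise $E>E_{\rm ch}$. Let $J$ be the maximal interval around a zero of $v$ on which $|v|<k$. For $h$ small in terms of $\sigma$, (1) gives $\langle v\rangle\le2\sigma$ within $h/2$ of $J$. The layer then covers area at most $h(L(J)+2\sigma h)$ above $J$, so
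$$\Delta=A/h\ge\sigma|J|-L(J)-2\sigma h.$$
By (2), $E\ge E_{\rm ch}-2\sigma h$.

For $\sigma\ge8$, (3) gives
$$\frac{E_{\rm ch}}\pi\ge\big(\sigma^{1/2}-\sigma^{-1/2}\big)\Big(1+\frac{\sigma-1}{16\sigma}\Big)>\log\sigma+\frac{\sigma^2}{2(\sigma^2-1)}.$$
Indeed, at $\sigma=8$ the last two expressions are $2.610\ldots$ and $2.587\ldots$, and their difference increases with $\sigma$. The comparison in (B) therefore follows from the upper bound, which we now prove.

### 4.2 $m$-periodic solutions

Each packet will be wrapped concentrically around a narrow hairpin. Its limbs leave the hinge almost vertically, then turn outwards across a curved wall. We first construct a continuous family of curves, indexed by a label $y$, and then select layers from it.

Let $\sigma\ge2$. Fix a packet thickness $b\ge11$, and put $H=b\sigma$ and $\delta=1/H$. The vertical coordinate is $z$.

**Fans and walls.** For $\xi>0$ define
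$$F_j(\xi,z)=jb-\sqrt{\xi^2+(jH-z)_+^2},\qquad F=\max_{j\in\mathbb Z}F_j.$$
Then $F(\xi,z+H)=F(\xi,z)+b$, and $\nabla F=(-\cos\tau,\sin\tau)$ with $0\le\tau<\pi/2$.

The difference $F_{j+1}-F_j$ is monotone in $z$, so a vertical line meets one wall per period. There $\tau$ jumps upwards from $\alpha-\beta$ to $\alpha+\beta$, and the wall has slope $-\tan\alpha$. Between walls $\tau$ decreases by $2\beta$.

Put $\zeta=\xi/b$ and $\omega=\sin^2\beta/\cos^2\alpha$. For $\zeta\le\zeta_1:=(\sigma^2-1)/2$, the wall $F_0=F_1$ is the parabola $(H-z)^2=b^2+2b\xi$. On it $\alpha=\beta$ and $\omega=1/(1+2\zeta)$. For $\zeta>\zeta_1$,
$$\xi\big(\tan(\alpha+\beta)-\tan(\alpha-\beta)\big)=H,\qquad\xi\big(\sec(\alpha+\beta)-\sec(\alpha-\beta)\big)=b.$$
The ratio of these equations gives $\sin\alpha=\cos\beta/\sigma$. The first equation, with $\cos(\alpha+\beta)\cos(\alpha-\beta)\le\cos^2\alpha\cos^2\beta$, gives $\omega\le\sigma^2/(4\zeta^2)$. Altogether,
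$$\beta\le\alpha\le\frac\pi4,\qquad\omega\le\frac C{1+\zeta},\qquad\int_0^\infty\omega\,d\zeta\le\log\sigma+\frac{\sigma^2}{2(\sigma^2-1)}.\tag{12}$$

We round the walls by averaging vertically:
$$\phi(\xi,z)=\frac12\int_{-\pi/2}^{\pi/2}F(\xi,z-u)\cos u\,du.$$
This function has locally Lipschitz gradient, with $\phi_\xi<0$, $\phi_z\ge0$ and $2^{-1/2}\le|\nabla\phi|\le1$.

**Straight limbs.** Let $\Pi=z\cos\theta-\xi\sin\theta$. Cauchy–Schwarz gives $F_j\le\Pi$. Taylor's theorem, applied to the $j$ for which $jH-z$ is nearest $\xi\cot\theta$, gives $\Pi-F\le H^2/(8\xi)$. Thus $0\le\Pi-\phi\le H^2/(8\xi)$.

For large $R$, replace $\phi$ by $\phi+\chi(\xi/R)(\Pi-\phi)$, where $\chi$ increases smoothly from 0 to 1 on $[1,2]$. The new gradient is a convex combination of the two old ones, plus a small nonnegative term in its negative $\xi$ component. Its norm is therefore still at most 1.

For fixed $b,\sigma$, both $\nabla\phi-\nabla\Pi$ and $D^2\phi$ are $O(1/R)$ in the transition region. The curvature there is $O(1/R)$, and $1-|\nabla\phi|=O(R^{-2})$. The replacement costs $O(1/R)$ per period, which we can make as small as we wish.

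**The hinge.** Put $\xi(x)=1+x^2/4$ for $|x|\le2$ and $\xi(x)=|x|$ otherwise. Let $\tilde\phi(x,z)=\phi(\xi(x),z)$. The curve with label $y$ is the boundary of a region $S(y)$, defined as follows.

- If $y=jb-r$ with $\delta\le r\le2$, then $S(y)$ is the union of $\{\phi(|x|,z)\ge y,\ z\ge jH+4\}$ and the disc of radius $r$ centred at $(0,jH+4)$. We call these the *core* labels.
- For every other label, $S(y)=\{\tilde\phi\ge y\}$.

We claim that for $y<y'$, the $(y'-y)$-neighbourhood of $S(y')$ lies in $S(y)$. Take $j=0$. Since $H-b\ge11$, we have $\phi=-\xi$ for $\xi\le3$ and $2\le z\le6$. Below $z=6$, the core curves are therefore concentric semicircles continued by vertical lines.

Within each range of labels, the claim follows from this description and the Lipschitz bound 1. At the two transitions it follows from
$$S(-2)\subset\{\tilde\phi\ge-2\},\qquad\{\tilde\phi\ge-\delta\}\subset S(-\delta).$$
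The first inclusion holds because $\phi\ge-\xi$ for $z\ge2$. The second holds because $\tilde\phi\le\phi(|x|,z)$ everywhere and $\tilde\phi\le-1$ for $z\le6$.

Next, $|\nabla\tilde\phi|\ge c$ on every non-core curve. This is immediate for $|x|\ge1$. For $|x|\le1$, note that $F=jb-\xi\sec\tau$ on each branch. If $\phi_z$ is small, then $F$ is nearly constant over the averaging window and $\tau$ is small somewhere in it. Hence $\phi$ is close to some $jb-\xi$. But $1\le\xi\le5/4$ here, so non-core labels stay at least $3/4$ away from these values.

The Hessian of $\phi$ is bounded on all the portions used, since they stay away from the fan centres $(0,jH)$. All curvatures are therefore at most $C$, except on the semicircles, where they are at most $H$.

### 4.3 Energy of the packets

We integrate bending plus shortening over one period of labels.

**The strip $|x|\le2$.** A core curve has bending at most $\pi/(2r)+C$ in this strip. It also has two vertical flanks, each of length at least $H-b-C$.

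A non-core curve with $-b-\delta<y<-2$ lies at height $y+O(1)$ in the strip. It has bounded length and curvature there. If $C\le|y|\le b-C$, only the fan $F_0$ is involved, so $|\phi_\xi|+|D^2\phi|\le C/|y|$ and the curvature is at most $C/|y|$. The integrated bending is thus at most $C\log H$.

Every non-core curve has length at least 4 in the strip. The integrated shortening is therefore at most
$$4H-4(b-2)-2(2-\delta)(H-b-C)\le C+2\delta H\le C.$$

**The limbs.** By the coarea formula, each side contributes $\int_2^\infty e(\xi)\,d\xi$, where
$$e(\xi)=\int_0^H\Big(\tfrac12\kappa^2|\nabla\phi|+1-|\nabla\phi|\Big)dz.$$
In a fan, $|D^2F|=1/\rho$, where $\rho$ is distance from the centre. Over one period the fans give $\int\rho^{-2}dz=2\beta/\xi$. On the wall, whose slope is at most 1, $\nabla F$ jumps by $2\sin\beta$. Elsewhere $D^2F=0$. It follows that $\int_0^H|D^2\phi|^2dz\le C(\beta^2+\beta/\xi)$.

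The quantity $1-|\nabla\phi|$ is at most a constant times the squared variation of $\tau$ over the averaging window. Its integral obeys the same bound. With (12),
$$e(\xi)\le C\omega+C\beta/\xi,\qquad\int_2^\infty\frac\beta\xi\,d\xi\le C\log b.\tag{13}$$

Now let $b\to\infty$ with $\zeta$ fixed. The fan contribution to $e$ vanishes, and the wall becomes straight. At height $u\in(-\pi/2,\pi/2)$ above the wall, $\nabla\phi$ has component $\cos\beta$ along it and $\sin\beta\sin u$ across it. With $n=1+\tan^2\beta\sin^2u$,
$$\tfrac12\kappa^2|\nabla\phi|=\frac{\omega\cos^2u}{2\cos\beta\;n^{5/2}},\qquad1-|\nabla\phi|\le(1-\cos\beta)\cos^2u.$$
We have $n\ge1$, $\int n^{-2}\cos^2u\,du=\frac\pi2\cos\beta$, and $2(1-\cos\beta)\le\tan^2\beta\le\omega$. Hence
$$\limsup_{b\to\infty}e(b\zeta)\le\frac\pi4\omega+\frac\pi2(1-\cos\beta)\le\frac\pi2\omega.\tag{14}$$

The mean energy per label is at most
$$\frac2b\int_2^\infty e\,d\xi+\frac{C\log H}b.$$
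By (12) and (13), this is at most $C\log\sigma$ for every $b\ge11$. As $b\to\infty$, (13), (14) and Fatou's lemma bound its upper limit by
$$\pi\int_0^\infty\omega\,d\zeta\le\pi\log\sigma+\frac{\pi\sigma^2}{2(\sigma^2-1)}.\tag{15}$$

**Selecting the layers.** Suppose that $mh$ is an integer multiple of $b$, and take the labels $y_i=y_0+ih$. The corresponding curves are $m$-periodic and at least $h$ apart. Averaging over $y_0\in[0,h]$ shows that, for some $y_0$, their energy per layer is at most the mean energy per label.

It remains to remove vertical segments, so that the curves are graphs. Let $d_i$ be signed distance from curve $i$, positive above it. Then $d_i$ is nondecreasing in $z$, and $d_i\ge d_{i+1}+h$. For small $\nu>0$, put
$$f_i=(1-\nu)d_i+\nu\big(\Pi(\xi(x),z)-y_i\big).$$
These functions are 1-Lipschitz, and satisfy $\partial_zf_i\ge\nu/\sigma$ and $f_i\ge f_{i+1}+h$. Their zero sets are therefore ordered graphs at least $h$ apart. They have the same period and distant limbs as before.

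Near curve $i$, the Hessian of $d_i$ has norm $|\kappa|/|1-d_i\kappa|$, with $\kappa$ evaluated at the nearest point. Curvature and length element consequently change by $O(\nu)$. We obtain admissible stacks with strain at most $ChH$ and an arbitrarily small change in energy.

Taking $b=mh$ large in (15), and then $h$ small, proves (B).

### 4.4 The choice of period

**Upper bounds.** If $\mu\ge11$, choose $b\in[11,22]$ such that $\mu/b$ is an integer. The construction gives $E\le C\log\sigma$. If $\mu<11$, shrink the construction with $b=11$ by the factor $\mu/11$. Bending is multiplied by $11/\mu$ and shortening decreases, so $E\le C\mu^{-1}\log\sigma$.

In both cases the strain is at most $Ch\sigma/\min(1,\mu)$. Together with the chevron, these stacks give the upper bounds in (C).

**Lower bounds.** For $r>0$ define
$$M(w)=\min_x\int_x^{x+r}w.$$
Across a void, $M$ rises by at most the void area. Within a layer, $dM/dt\le L(I_t)$, where $I_t$ is a minimizing interval for the fibre $w_t$. Over one period $M$ rises by $\mu\sigma r$. Hence
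$$\mu\sigma r\le A+\int L(I_t)\,dt.\tag{16}$$
The fibre has equal heights at the ends of $I_t$, so its slope has mean zero there.

Take $r\le\mu$. A fibre and its vertical translate by $\mu\sigma$ are at least $\mu$ apart, since layers of total thickness $\mu$ separate them. The oscillation of $w_t$ on $I_t$ is therefore at most $\mu\sigma$.

Let $n$ count the components of $I_t\cap\{v\ne0\}$ on which $|v|$ reaches 1. Each has a zero of $v$ at one end, so (1) gives $U(w_t)\ge cn^2/r$. Each is monotone and has vertical extent at most $\mu\sigma$. Thus
$$L(I_t)\le2r+n\mu\sigma\le2r+C\mu\sigma\sqrt{rU(w_t)}\;\mathbf 1_{\{U(w_t)\ge c/r\}}.$$
Since $A\le\mu E$ and $\sigma\ge8$, (16) implies, for $4E/\sigma\le r\le\mu$,
$$r\le C\int\sqrt{rU(w_t)}\;\mathbf 1_{\{U(w_t)\ge c/r\}}\,dt.$$
Divide by $r^2$, integrate over this range of $r$, and use (11). The result is
$$\log\frac{\mu\sigma}{4E}\le C\int U(w_t)\,dt\le C\mu E,$$
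which is also true if the range is empty. For $\mu^2\sigma\ge1$, consider separately the cases $\mu E\ge\mu\sqrt\sigma/8$ and $\mu E<\mu\sqrt\sigma/8$. Both give
$$E\ge\frac c\mu\log(1+\mu^2\sigma).\tag{17}$$

If $\mu<\sigma^{-1/2}$, apply (17) to a multiple of the period lying in $[\sigma^{-1/2},2\sigma^{-1/2}]$. This gives $E\ge c\sqrt\sigma$. Together with (A), these bounds complete the proof of (C).

**Gentle folds.** Inequality (16) also shows that the gain found above is absent at small slopes. Suppose $|v|\le\Lambda$ on every layer, and take $r=\pi$. Wirtinger's inequality gives
$$L(I_t)-\pi\le\tfrac12\int_{I_t}v^2\le\langle\Lambda\rangle^5U(w_t).$$
Then (3), (11) and (16) yield
$$E\ge(1-\varepsilon^2)\langle\Lambda\rangle^{-5}\pi(\sigma-1)\ge(1-\varepsilon^2)\langle\Lambda\rangle^{-5}E_{\rm ch}.$$
The chevron is therefore asymptotically optimal among stacks with small slope and strain, convex or not.

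## 5 Concluding remarks

The suggestion in [1] that a period greater than one can be favourable is correct for tight folds, including all $\theta\ge83^\circ$ when the layers are thin enough. The gain is unbounded as the fold closes, since the energy falls from order $\sqrt\sigma$ to about $\pi\log\sigma$. It requires non-convex layers, with voids on the limbs as well as in the hinge. In physical units, the optimal order is reached once the number of layers per period is of order
$$m\sim\frac1h\sqrt{\frac B{qh+P}},$$
and cannot be reached with a much smaller period.

Several questions remain open. We have not shown that the infimum over all periods is attained at a finite $m$. For $\sigma^{-1/2}<\mu<\sigma^{-1/3}$, our bounds can differ by a logarithmic factor. The angle at which the chevron first loses optimality is also unknown. In particular, the paper experiment in [1] has $\theta\approx1$ radian, below our threshold, so these results do not explain its period of 125 sheets.
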